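\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defini}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\AAA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

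\title[Matrix coefficients and Andr\'e-Pink-Zannier]
{Matrix coefficients on Hecke orbits and the generalised
Andr\'e-Pink-Zannier conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Richard and Yafaev that the weakly
adelic Mumford-Tate hypothesis implies the generalised Andr\'e-Pink-Zannier
conjecture, in every Shimura variety. A whole generalised Hecke orbit is
described by one finite dimensional space of functions on the Mumford-Tate
group. In this space, the lower bound for Galois orbits comes from Lagrange
interpolation, and the upper bound for heights from the Cauchy-Schwarz
inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the following case of the Zilber-Pink conjecture.

\begin{conj}[Generalised Andr\'e-Pink-Zannier]\label{APZ}
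If a set of points of a Shimura variety lies in one generalised Hecke orbit,
its Zariski closure is a finite union of weakly special subvarieties.
\end{conj}

Our conventions on Shimura data and canonical models are those
of~\cite{Del71,Del79}. For special and weakly special subvarieties,
see~\cite{Moonen}.

\subsection{Main result}\label{sec:main}
Consider a Shimura variety $S=\Sh_K(G,X)$ and a point $x_0\in X$ with
Mumford-Tate group $M$, and put $X_M=M(\RR)\cdot x_0$. The \emph{generalised
Hecke orbit} $\cH(S)$ of $[x_0,1]$ consists of the points
$[\phi\circ x_0,g]$, where $g\in G(\AAA_f)$ and $\phi:M\to G$ is a
homomorphism over $\QQ$ with $\phi\circ x_0\in X$.

Let $E\subset\CC$ be a finitely generated extension of the reflex field of
$(M,X_M)$, and let $\rho:\Gal(\ol E/E)\to M(\AAA_f)\cap K$ be a Galois
representation for $x_0$ in the sense of~\cite[Def.~3.1]{RY}. This means that
$\rho$ is a continuous homomorphism and that, at every level $K_M$,
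\begin{equation}\label{eq:rho}
\sigma([x_0,1])=[x_0,\rho(\sigma)]\quad\text{in }\Sh_{K_M}(M,X_M)(\ol E).
\end{equation}
We write $U$ for the image of $\rho$, and regard each $M(\QQ_p)$ as a subgroup
of $M(\AAA_f)$.

\begin{theorem}[{Richard-Yafaev \cite[Th.~1.2]{RY}}]\label{thm:main}
Suppose that the weakly adelic Mumford-Tate hypothesis holds:
\begin{equation}\label{eq:MT}
\sup_p\,[K\cap M(\QQ_p):U\cap M(\QQ_p)]<\infty.
\end{equation}
If $\Sigma\subseteq\cH(S)$, then each irreducible component of the Zariski
closure of $\Sigma$ is weakly special.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. We use no result
of~\cite{RY} or of its sequels.

\subsection{History of Conjecture~\ref{APZ}}
Forms of the conjecture go back to Andr\'e~\cite{Andre}, Pink~\cite{Pink} and
Zannier; a detailed account is in~\cite[\S1.2]{RY}. Orbits of special points
were treated by Edixhoven-Yafaev~\cite{EY} and Klingler-Yafaev~\cite{KY}, and
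orbits of Galois generic points of $\mathcal A_g$ by Pink. Orr~\cite{Orr}
brought the Pila-Zannier strategy~\cite{PZ} to the problem, and settled the
case of curves and isogeny classes in $\mathcal A_g$.

Richard and Yafaev defined generalised Hecke orbits and proved
Th.~\ref{thm:main} in~\cite{RY}. They later replaced~\eqref{eq:MT} by a
hypothesis of Tate type, which settles the conjecture in abelian
type~\cite{RY2}, and they extended this to hybrid orbits~\cite{RY3}. These
sequels build on the constructions of~\cite{RY} and add $p$-adic geometric
invariant theory. We know of no other proof of Th.~\ref{thm:main}.

\subsection{Main technical results}\label{sec:technical}
Suppose that $G$ is adjoint. The proof in~\cite{RY} measures $\phi$ by the
denominators of its differential. We use the matrix coefficients of
$\Ad\circ\phi$, seen as functions on $M$.

\subsubsection{}\label{tech1}
As $\phi$ varies, these functions stay in one finite dimensional space
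(Th.~\ref{thm:finite}). Their common denominator $N(\phi)$, with respect to a
lattice in this space, is constant on Galois orbits (Prop.~\ref{prop:inv}).

We therefore need neither geometric Hecke orbits, nor the varieties
$G/Z_G(M)$, nor the theorems of Richardson on conjugacy classes used
in~\cite[\S\S2, 4]{RY}.

\subsubsection{}\label{tech2}
If $\phi\circ x_0$ lies in a fixed fundamental set, the Gram matrix of its
Hodge metric has height $O(N(\phi)^2)$ (Th.~\ref{thm:height}).

This replaces the comparison of heights in~\cite[\S5]{RY}, which
extends~\cite{OrrS}. The point is that the square of the length of a lattice
vector bounds the size of a nonzero matrix coefficient, and so cannot be much
smaller than $1/N(\phi)$.

\subsubsection{}\label{tech3}
Under~\eqref{eq:MT}, the integer $N(\phi)$ is polynomially bounded by the size
of the Galois orbit of $[\phi\circ x_0,1]$ (Th.~\ref{thm:galois}).

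The corresponding estimate in~\cite[App.~A, B]{RY} uses $p$-adic exponentials,
a reduction to tori, and a bound of~\cite{EY} for orbits of tori over finite
fields. We apply the pigeonhole principle on a rational curve in $M$, in the
same way for all groups and all primes. This does not recover the exponent
$1-o(1)$ of~\cite[App.~B]{RY}, which Th.~\ref{thm:main} does not require.

\subsection{Outline of the strategy}
The overall plan is that of~\cite{RY}, to which we also owe the idea of a
Galois invariant denominator. Let $Z$ be a subvariety in which $\cH(S)$ is
dense. By \S\ref{sec:technical}, Galois orbits in $Z$ give many points of small
height in a definable set. The counting theorem and the Ax-Lindemann theorem
then produce a dense set of weakly special subvarieties of positive dimension
in $Z$. By the geometric Andr\'e-Oort theorem, $Z$ is a product, and we
conclude by induction. These theorems, and the definability of the
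uniformisation map, are also used in~\cite{RY}. They are stated in
\S\ref{sec:quoted}, and everything else that we quote is classical.

During the induction we keep $M$ and $U$ fixed and change only the target of
$\phi$. Thus~\eqref{eq:MT} is never transferred to another group, and the
functoriality theory of~\cite[\S6.3]{RY}, with its use of Nori's theorems, is
not needed.

\subsection{}
Sections~\ref{sec:hecke}--\ref{sec:inv} set up the objects and
establish~\ref{tech1}. Section~\ref{sec:siegel} proves~\ref{tech2}.
Section~\ref{sec:bound} deduces~\ref{tech3} from an inequality proved in
Appendix~\ref{app}. Section~\ref{sec:proof} contains the proof of
Th.~\ref{thm:main}.

\section{Generalised Hecke orbits and matrix coefficients}\label{sec:hecke}

We fix $(M,X_M)$, $x_0$ and $\rho$ for the rest of the article. From now on
$(G,X)$ denotes an arbitrary Shimura datum, and $G$ need not contain $M$. The
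group $M$ is connected, and by its definition
\begin{equation}\label{eq:minimal}
\text{$x_0$ factors through no proper $\QQ$-subgroup of $M$.}
\end{equation}

\begin{defini}
Let $\Phi=\Phi(G,X)$ be the set of homomorphisms $\phi:M\to G$ over $\QQ$ such
that $\phi\circ x_0\in X$. For $S=\Sh_K(G,X)$, put
\[
\cH(S)=\{[\phi\circ x_0,g]:\phi\in\Phi,\ g\in G(\AAA_f)\}.
\]
\end{defini}

Since $\Phi$ is stable under conjugation by $G(\QQ)$, we have
\begin{equation}\label{eq:member}
[x,g]\in\cH(S)\iff x=\phi\circ x_0\text{ for some }\phi\in\Phi.
\end{equation}

\subsection{Functoriality}

\begin{lem}\label{lem:funct}
Let $\iota:(G',X')\to(G,X)$ be a morphism of Shimura data, let
$h\in G(\AAA_f)$, and let $S'=\Sh_{K'}(G',X')$ with
$\iota(K')\subseteq hKh^{-1}$. The morphism
\[
S'\to S,\qquad [x,g]\mapsto[\iota\circ x,\iota(g)h]
\]
sends $\cH(S')$ into $\cH(S)$. If $\iota$ is injective, the inverse image of
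$\cH(S)$ is $\cH(S')$.
\end{lem}

\begin{proof}
For the first assertion, compose with $\iota$. For the second, suppose that
$\iota\circ x=\phi\circ x_0$. Then $\phi^{-1}(\iota(G'))=M$
by~\eqref{eq:minimal}, so that $\phi=\iota\circ\phi'$ and $x=\phi'\circ x_0$.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{thm:finite}
There is a finite dimensional subspace of $\QQ[M]$ which contains the matrix
coefficients of $\Ad\circ\phi$, for every $(G,X)$ and every
$\phi\in\Phi(G,X)$.
\end{theorem}

\begin{proof}
Let $\mu:\GG_{m,\CC}\to M_\CC$ be the Hodge cocharacter of $x_0$.
By~\cite[Prop.~2.2]{LAG}, the subgroup generated by the images of the
$\Aut(\CC)$-conjugates of $\mu$ is closed, and is the image of a map
\[
\nu:(\CC^\times)^k\to M(\CC),\qquad
(z_1,\dots,z_k)\mapsto\mu_1(z_1)\cdots\mu_k(z_k),
\]
where the $\mu_i$ are among these conjugates. This subgroup is stable under
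$\Aut(\CC)$, hence defined over $\QQ$. It contains the images of $\mu$ and
$\ol\mu$, hence that of $x_0$. By~\eqref{eq:minimal}, the map $\nu$ is
surjective.

By the axioms of a Shimura datum, the weights of $\Ad\circ\phi\circ\mu$ lie in
$\{-1,0,1\}$. As $\Ad\circ\phi$ is defined over $\QQ$, so do the weights of
each $\Ad\circ\phi\circ\mu_i$. For a matrix coefficient $f$ of
$\Ad\circ\phi$, the function $f\circ\nu$ is therefore a Laurent polynomial with
exponents in $\{-1,0,1\}^k$. Since $f\mapsto f\circ\nu$ is injective on
$\CC[M]$, all these $f$ span a space of dimension at most $3^k$.
\end{proof}

This plays the role of~\cite[Th.~2.4]{RY}, where the Hodge types are used,
following~\cite{UY}, to control the centre of $M$.

\subsection{Integral structures}\label{sec:F}
Fix an embedding $M\leq SL(n)$ over $\QQ$. Put
$M(\ZZ_p)=M(\QQ_p)\cap SL(n,\ZZ_p)$ and $M(\wh\ZZ)=\prod_pM(\ZZ_p)$. For an
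integer $\delta\geq1$, let
\[
\Lambda\subset F\subset\QQ[M]
\]
consist of the restrictions to $M$ of the polynomials of degree at most
$\delta$ in the matrix entries, with coefficients in $\ZZ$ and in $\QQ$
respectively. We fix $\delta$ so large that $F$ contains the space of
Th.~\ref{thm:finite}.

The group $\Lambda$ is a lattice in $F$. Let $\norm{\cdot}_p$ be the sup norm
on $F\otimes\QQ_p$ in a basis of $\Lambda$. For $a,b\in M(\ZZ_p)$, the
substitution $m\mapsto amb$ and its inverse are linear with coefficients in
$\ZZ_p$. They preserve $\Lambda\otimes\ZZ_p$, and so
\begin{equation}\label{eq:translate}
\norm{m\mapsto f(amb)}_p=\norm{f}_p\qquad\text{for }f\in F\otimes\QQ_p.
\end{equation}
After a finite extension of $E$, we assume that $U\leq M(\wh\ZZ)$. We check
in \S\ref{sec:hyp} that finite extensions preserve our hypothesis.

\section{Galois action on the generalised Hecke orbit}\label{sec:galois}

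In Sections~\ref{sec:galois}--\ref{sec:bound} the group $G$ is adjoint, and
$S=\Sh_K(G,X)$. We let $G$ act on its Lie algebra $\Fg$ through $\Ad$. We write
$r=\dim\Fg$, and $\kappa$ for the Killing form. We fix a lattice $L\subset\Fg$
such that $\kappa(L,L)\subseteq\ZZ$ and $K$ stabilises
$\wh L=L\otimes\wh\ZZ=\prod_pL_p$. The constants implied by $\ll$ depend only
on the fixed data, and never on $\phi$ or on a prime $p$.

\subsection{Functoriality of the Galois representation}
Let $\phi\in\Phi$ and $g\in G(\AAA_f)$. For $K_M$ small enough,
$[x,m]\mapsto[\phi\circ x,\phi(m)g]$ is a morphism $\Sh_{K_M}(M,X_M)\to S$. It
is defined over the reflex field of $(M,X_M)$, by~\cite[\S5]{Del71}. Hence
$\cH(S)\subseteq S(\ol E)$, and~\eqref{eq:rho} gives
\begin{equation}\label{eq:action}
\sigma([\phi\circ x_0,g])=[\phi\circ x_0,\phi(\rho(\sigma))g].
\end{equation}

\subsection{Galois orbits and orbits of lattices}
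As in~\cite[\S3.3]{RY}, we compare two kinds of orbits by means of Minkowski's
lemma: a finite subgroup of $GL(r,\QQ)$ embeds in $GL(r,\ZZ/3\ZZ)$.

\begin{proposition}\label{prop:lattices}
For $\phi\in\Phi$ and $s=[\phi\circ x_0,1]$, we have
\[
\#\bigl(\phi(U)\cdot\wh L\bigr)\leq
3^{r^2}\cdot\#\bigl(\Gal(\ol E/E)\cdot s\bigr).
\]
\end{proposition}

\begin{proof}
Put $x=\phi\circ x_0$ and
\[
\Delta=\{\gamma\in G(\QQ):\gamma\cdot x=x\}\cap\phi(U)K.
\]
The stabiliser of $x$ in $G(\RR)$ and the set $\phi(U)K$ are compact, so
$\Delta$ is finite. Each $\gamma\in\Delta$ commutes with $\phi(M)$,
by~\eqref{eq:minimal} applied to the inverse image of the centraliser of
$\gamma$. If $\gamma=\phi(u)k$ and $\gamma'=\phi(u')k'$ are in $\Delta$, then
so is
\[
\gamma\gamma'=\phi(u')\gamma k'=\phi(u'u)kk'.
\]
Thus $\Delta$ is a finite subgroup of $GL(\Fg)$, and $\#\Delta\leq3^{r^2}$.

Let $U'$ be the image under $\rho$ of the stabiliser of $s$. Its index in $U$
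is at most the size of the orbit of $s$. By~\eqref{eq:action} we have
$\phi(U')\subseteq\Delta K$, so $\phi(U')\cdot\wh L$ has at most $\#\Delta$
elements.
\end{proof}

\section{An invariant height on the Hecke orbit}\label{sec:inv}

For $\phi\in\Phi$ and $v,w\in\Fg$, consider the matrix coefficient
\[
f^\phi_{v,w}:m\mapsto\kappa(\phi(m)v,w).
\]
It belongs to $F$. We use the same notation after extension of scalars.

\begin{defini}
Let $N(\phi)$ be the least integer $N\geq1$ such that
$Nf^\phi_{v,w}\in\Lambda$ for all $v,w\in L$. Equivalently,
\[
N(\phi)=\prod_pN_p(\phi),\qquad
N_p(\phi)=\max\Bigl\{1,\ \max_{v,w\in L_p}\norm{f^\phi_{v,w}}_p\Bigr\}.
\]
\end{defini}

A related height, defined by the algebra spanned by $M(\QQ)$, is used
in~\cite[App.~C]{RY} to bound adelic orbits from above.

\begin{proposition}[Galois invariance]\label{prop:inv}
Let $\phi,\phi'\in\Phi$ and $\sigma\in\Gal(\ol E/E)$ satisfy
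$\sigma([\phi\circ x_0,1])=[\phi'\circ x_0,1]$. Then $N(\phi')=N(\phi)$.
\end{proposition}

\begin{proof}
Put $u=\rho(\sigma)\in M(\wh\ZZ)$. By~\eqref{eq:action}, there is
$\gamma\in G(\QQ)$ such that $\phi'\circ x_0=\gamma\cdot(\phi\circ x_0)$ and
$k:=\gamma\phi(u)\in K$. Applying~\eqref{eq:minimal} to the subgroup on which
$\phi'$ and $\gamma\phi\gamma^{-1}$ agree, we get
$\phi'=\gamma\phi\gamma^{-1}$. Hence, over $\QQ_p$,
\[
f^{\phi'}_{k_pv,\,k_pw}(m)=f^\phi_{v,w}(u_p^{-1}mu_p).
\]
Since $k_pL_p=L_p$, we obtain $N_p(\phi')=N_p(\phi)$
from~\eqref{eq:translate}.
\end{proof}

\section{Height comparison on Siegel sets}\label{sec:siegel}

\subsection{Siegel sets}\label{sec:fund}
Let $X^+$ be a connected component of $X$, let $\pi:X^+\to S$ be the map
$x\mapsto[x,1]$, and put $S^+=\pi(X^+)$. Reduction
theory~\cite[12.2, 13.1]{BorelArith} provides a semialgebraic fundamental set
\[
\cF=J\cdot\Omega\cdot A_t\cdot x_*\subseteq X^+,\qquad\pi(\cF)=S^+,
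\]
which we take as in~\cite[\S3.1]{KUY}. Here $x_*\in X^+$, the set
$J\subset G(\QQ)$ is finite, $\Omega\subset G(\RR)$ is compact, and
$A_t\subset A(\RR)$ is a translate of a Weyl chamber in a maximal $\QQ$-split
torus $A$. Moreover,
\begin{equation}\label{eq:bounded}
\{a^{-1}\omega a:a\in A_t,\ \omega\in\Omega\}
\text{ is relatively compact in }G(\RR).
\end{equation}

\subsection{Height on Siegel sets}
For $x\in X$, let $\theta_x=\Ad x(i)$ be the Cartan involution. The \emph{Hodge
metric} is the positive definite Hermitian form
\[
\langle v,w\rangle_x=-\kappa(v,\theta_x\ol w)
\]
on $\Fg_\CC$. Its norm satisfies $\abs{gv}_{g\cdot x}=\abs{v}_x$ for
$g\in G(\RR)$. Let $B(x)\in\RR^{r\times r}$ be its Gram matrix in a fixed basis
of $L$.

Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be real numbers, linearly independent
over $\QQ$. For a point $y$ whose coordinates are of the form
$\sum_ia_i\lambda_i$ with $a_i\in\QQ$, let $H_\lambda(y)$ be the largest of the
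usual heights of the $a_i$ which occur. For other points put
$H_\lambda(y)=\infty$.

\begin{theorem}\label{thm:height}
There is $\lambda$ such that, for all $\phi\in\Phi$ with
$\phi\circ x_0\in\cF$,
\[
H_\lambda\bigl(B(\phi\circ x_0)\bigr)\ll N(\phi)^2.
\]
\end{theorem}

The proof uses two lemmas.

\begin{lem}\label{lem:CS}
There is a norm $\norm{\cdot}_\infty$ on $F\otimes\RR$ such that, for every
$\phi\in\Phi$ and all $v,w\in\Fg$, with $x=\phi\circ x_0$,
\[
\norm{f^\phi_{v,w}}_\infty\leq\abs{v}_x\abs{w}_x.
\]
\end{lem}

\begin{proof}
Put $j=x_0(i)\in M(\RR)$. As $j^2=x_0(-1)$ is central in $M$, the group
\[
M^c=\{m\in M(\CC):j\ol mj^{-1}=m\}
\]
is the group of real points of a real form of $M_\CC$. Since $M$ is connected,
$M^c$ is Zariski dense~\cite[Cor.~18.3]{LAG}. So there is a finite set
$\Xi\subset M^c$ for which $\norm{f}_\infty:=\max_{m\in\Xi}\abs{f(m)}$ is a
norm on $F\otimes\RR$.

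Let $m\in M^c$ and $g=\Ad\phi(m)$. From $\theta_x=\Ad\phi(j)$ we get
$\theta_x\ol g=g\theta_x$. As $g$ preserves $\kappa$, it is unitary for the
Hodge metric, and so is $\theta_x$. By the Cauchy-Schwarz inequality,
\[
\abs{f^\phi_{v,w}(m)}=\abs{\langle gv,\theta_xw\rangle_x}
\leq\abs{v}_x\abs{w}_x.\qedhere
\]
\end{proof}

The second lemma comes from the symmetry of the weights of $A$, an observation
familiar in asymptotic Hodge theory (cf.~\cite[\S4]{BT}).

\begin{lem}\label{lem:short}
Put $\ell(x)=\min\{\abs{v}_x:v\in L\smallsetminus\{0\}\}$. For each fixed
$e\in\Fg$, we have $\abs{e}_x\ll\ell(x)^{-1}$ as $x$ ranges through $\cF$.
\end{lem}

\begin{proof}
We may fix $\gamma\in J$ and take $x=\gamma\omega a\cdot x_*$. Then
$x=\gamma ab\cdot x_*$, with $b$ in the set~\eqref{eq:bounded}. As $A$ is split
over $\QQ$, the space $\Fg$ is spanned by rational eigenvectors of $A$. So we
may assume that $e=\gamma v$, with $v$ of weight $\alpha$. Since $\kappa$ is
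invariant and nondegenerate, $\alpha^{-1}$ is also a weight. Fix $v'\neq0$ of
weight $\alpha^{-1}$ with $\gamma v'\in L$. We have
\[
\abs{e}_x=\abs{b^{-1}a^{-1}v}_{x_*}\ll\abs{\alpha(a)}^{-1},\qquad
\ell(x)\leq\abs{\gamma v'}_x=\abs{b^{-1}a^{-1}v'}_{x_*}\ll\abs{\alpha(a)}.
\]
The lemma is the product of these two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Write $x=\phi\circ x_0$ and $N=N(\phi)$. For $v,w\in\Fg$ we have
\begin{equation}\label{eq:gram}
\langle v,w\rangle_x=-f^\phi_{v,w}(x_0(i)).
\end{equation}
So, for $v\in L\smallsetminus\{0\}$, the element $Nf^\phi_{v,v}$ of the lattice
$\Lambda$ is nonzero. By Lemma~\ref{lem:CS},
\[
1\ll\norm{Nf^\phi_{v,v}}_\infty\leq N\abs{v}_x^2.
\]
Thus $\ell(x)^{-1}\ll N^{1/2}$. For $e,e'$ in our basis of $L$, the two lemmas
now give
\[
\norm{Nf^\phi_{e,e'}}_\infty\leq N\abs{e}_x\abs{e'}_x\ll N^2.
\]
The coordinates of $Nf^\phi_{e,e'}$ in a fixed basis of $\Lambda$ are therefore
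integers of size $O(N^2)$. Take for $\lambda$ a $\ZZ$-basis of the group
$\{f(x_0(i)):f\in\Lambda\}\subset\RR$. By~\eqref{eq:gram}, each entry of
$N\cdot B(x)$ is a combination of the $\lambda_i$ with integer coefficients of
size $O(N^2)$.
\end{proof}

\section{The Mumford-Tate hypothesis and lower bounds on Galois orbits}
\label{sec:bound}

\subsection{The hypothesis}\label{sec:hyp}
We assume~\eqref{eq:MT} from now on. With $U_p=U\cap M(\QQ_p)$, we use it in
the form
\begin{equation}\label{eq:MT2}
C:=\sup_p\,[M(\ZZ_p):U_p]<\infty.
\end{equation}
This holds over every finite extension of the original field for which
$U\leq M(\wh\ZZ)$. Indeed, an extension multiplies the indices
in~\eqref{eq:MT} by at most its degree, and the compact open subgroup
$K\cap M(\AAA_f)$ of \S\ref{sec:main} is commensurable with $M(\wh\ZZ)$.

\subsection{Lower bounds for Galois orbits}

\begin{theorem}\label{thm:galois}
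Let $d$ be as in Th.~\ref{thm:padic}. As $\phi$ ranges through $\Phi$,
\[
N(\phi)\ll\#\bigl(\Gal(\ol E/E)\cdot[\phi\circ x_0,1]\bigr)^{2d}.
\]
\end{theorem}

\begin{proof}
Let $V_p=\{u\in U_p:\phi(u)L_p=L_p\}$, an open subgroup of the compact group
$U_p$, and let $n_p=[U_p:V_p]$. Then $[M(\ZZ_p):V_p]\leq Cn_p$. For
$v,w\in L_p$, the function $f^\phi_{v,w}$ maps $V_p$ into $\ZZ_p$. By
Th.~\ref{thm:padic}, there is an integer $c_1\geq1$, independent of $p$ and
$\phi$, such that
\[
N_p(\phi)\leq c_1n_p^d.
\]
If $N_p(\phi)>c_1^2$, then $N_p(\phi)\leq N_p(\phi)^2/c_1^2\leq n_p^{2d}$. The
remaining $N_p(\phi)\neq1$ are distinct integers not exceeding $c_1^2$. Hence
\[
N(\phi)\leq(c_1^2)!\cdot\Bigl(\prod_{p\mid N(\phi)}n_p\Bigr)^{2d}.
\]
The last product is the size of the orbit of $\wh L$ under the subgroup
$\prod_{p\mid N(\phi)}U_p$ of $U$. Prop.~\ref{prop:lattices} completes the
proof.
\end{proof}

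\section{Proof of the main result}\label{sec:proof}

A set is dense in each irreducible component of its closure. So
Th.~\ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:general}
Let $S=\Sh_K(G,X)$ be any Shimura variety, and let $Z\subseteq S_\CC$ be an
irreducible closed subvariety in which $Z\cap\cH(S)$ is Zariski dense. Then $Z$
is weakly special.
\end{theorem}

We argue by induction on $\dim Z$, for all $S$ at once. Points are weakly
special, so let $\dim Z>0$.

\subsection{Reduction steps}\label{sec:reduction}
The smallest special subvariety containing $Z$ is the image of a component of
some $S'=\Sh_{K'}(G',X')$, under a finite morphism as in
Lemma~\ref{lem:funct} with $\iota$ injective. Choose a neat compact open
subgroup of $G'^{\,ad}(\AAA_f)$ which is a product over the $\QQ$-simple
factors, and let $S''$ be the corresponding adjoint Shimura variety. After
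shrinking $K'$, we have finite morphisms
\[
S\longleftarrow S'\longrightarrow S''.
\]
In the chosen component of $S'$, take an irreducible subvariety $Z'$ which maps
onto $Z$. Let $Z''$ be its image in $S''$. Both are Hodge generic and have the
same dimension as $Z$.

As $Z'\to Z$ is finite and surjective, the inverse image of $Z\cap\cH(S)$ is
dense in $Z'$. By Lemma~\ref{lem:funct}, the set $Z'\cap\cH(S')$ is dense in
$Z'$, and $Z''\cap\cH(S'')$ is dense in $Z''$. If $Z''$ is weakly special, that
is, totally geodesic~\cite[\S4]{Moonen}, then so are $Z'$ and $Z$.

We may thus assume that $G=\prod G_i$ is adjoint with $\QQ$-simple factors
$G_i$, that $K=\prod K_i$ is neat, and that $Z$ is Hodge generic. After a
translation by an element of $G(\AAA_f)$, which conjugates $K$, we may also
assume that $Z$ lies in the component $S^+=\prod S_i^+$ of \S\ref{sec:fund}.

\subsection{O-minimality and functional transcendence}\label{sec:quoted}
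We realise $X^+$ as a bounded symmetric domain. The word \emph{definable}
refers to the o-minimal structure $\RR_{an,\exp}$. For $Y\subseteq\RR^m$, let
$Y^{alg}$ be the union of its connected semialgebraic subsets of positive
dimension. We quote three theorems, the last two in the setting of
\S\ref{sec:reduction}.

\begin{theorem}[{Pila \cite[Th.~1.7]{Pila}; see also \cite{BvdD}}]
\label{thm:PW}
Let $Y\subseteq\RR^m$ be definable, and fix $\lambda$ and $\epsilon>0$. For
$T\geq1$,
\[
\#\{y\in Y\smallsetminus Y^{alg}:H_\lambda(y)\leq T\}=O(T^\epsilon).
\]
\end{theorem}

\begin{theorem}[{Klingler-Ullmo-Yafaev \cite[Th.~1.6, 1.9, 4.1]{KUY}}]
\label{thm:KUY}
The restriction of $\pi$ to $\cF$ is definable. If $D$ is an irreducible
analytic component of the intersection of $X^+$ with a complex algebraic
variety, then the Zariski closure of $\pi(D)$ is weakly special.
\end{theorem}

Let $Z^{ws}$ be the union of the weakly special subvarieties of positive
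dimension contained in $Z$.

\begin{theorem}[{Ullmo \cite[Th.~4.1]{Ullmo}; see also \cite{RU}}]
\label{thm:Ullmo}
Let $Z\subseteq S^+$ be irreducible and Hodge generic, with $Z^{ws}$ Zariski
dense in $Z$. Then there are a nonempty set of indices $I$ and a subvariety
$Z_2\subseteq\prod_{i\notin I}S_i^+$, possibly a point, such that
$Z=\prod_{i\in I}S_i^+\times Z_2$.
\end{theorem}

We recall a standard consequence of Th.~\ref{thm:KUY}.

\begin{lem}\label{lem:alg}
The set $Y=B(\cF\cap\pi^{-1}(Z))\subset\RR^{r\times r}$ is definable. If
$x\in\cF$ and $B(x)\in Y^{alg}$, then $\pi(x)\in Z^{ws}$.
\end{lem}

\begin{proof}
The map $B$ on $X^+$ is $G(\RR)^+$-equivariant, hence continuous and
semialgebraic. So $Y$ is definable. The map $B$ is injective, because $B(x)$
determines $x(i)$, whose only fixed point in $X^+$ is $x$. It is proper,
because $\Ad$ embeds $G(\RR)$ as a closed subgroup of $SL(\Fg_\RR)$. It is thus
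a semialgebraic homeomorphism onto its image.

If $B(x)\in Y^{alg}$, curve selection therefore gives an injective
semialgebraic arc in $\pi^{-1}(Z)$ starting at $x$. Its complex coordinates are
algebraic functions of the parameter, so it lies on a complex algebraic curve.
Intersect this curve with $X^+$. After shortening, the arc minus $x$ lies in
the smooth locus, so the arc lies in one irreducible analytic component $D$.
The analytic subset $D\cap\pi^{-1}(Z)$ of $D$ is not discrete, hence equals
$D$. The Zariski closure of $\pi(D)$ is weakly special, has positive dimension,
lies in $Z$ and contains $\pi(x)$.
\end{proof}

\subsection{Central arguments}

\subsubsection{Density of $Z^{ws}$}
Let $Z_0$ be the Zariski closure of $Z^{ws}\cap\cH(S)$. Both $Z$ and $Z_0$ are
closures of sets of $\ol E$-points. After a finite extension of $E$, they are
defined over $E$. We claim that the Galois stable set
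\[
\Theta=(Z\smallsetminus Z_0)\cap\cH(S)
\]
is finite.

By~\eqref{eq:member}, we can write each $s\in\Theta$ as $\pi(x_s)$, with
$x_s=\phi_s\circ x_0\in\cF$ and $\phi_s\in\Phi$. By Lemma~\ref{lem:alg}, the
injective map $s\mapsto B(x_s)$ sends $\Theta$ into $Y\smallsetminus Y^{alg}$.
By Prop.~\ref{prop:inv} and Th.~\ref{thm:height}, it sends the whole Galois
orbit of $s$ to points of height $H_\lambda\ll N(\phi_s)^2$.
Th.~\ref{thm:galois} and Th.~\ref{thm:PW} give
\[
N(\phi_s)^{1/(2d)}\ll\#\bigl(\Gal(\ol E/E)\cdot s\bigr)
\ll N(\phi_s)^{2\epsilon}.
\]
Taking $\epsilon=1/(8d)$, we see that $N(\phi_s)$ is bounded on $\Theta$. Then
$H_\lambda(B(x_s))$ is bounded too, which proves the claim.

Now $Z_0\cup\Theta$ is closed and contains $Z\cap\cH(S)$, so it equals $Z$. As
$Z$ is irreducible of positive dimension, $Z_0=Z$. Hence $Z^{ws}$ is dense in
$Z$.

\subsubsection{Induction}
By Th.~\ref{thm:Ullmo}, we have $Z=\prod_{i\in I}S_i^+\times Z_2$ with
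$I\neq\emptyset$. Each $S_i^+$ has positive dimension, so $\dim Z_2<\dim Z$.
Let $S_2$ be the Shimura variety attached to the factors $i\notin I$.
Lemma~\ref{lem:funct}, applied to the projection $S\to S_2$, shows that
$Z_2\cap\cH(S_2)$ is dense in $Z_2$. By induction $Z_2$ is weakly special, and
therefore so is $Z$. Theorems~\ref{thm:general} and~\ref{thm:main} are
proved.\qed

\appendix

\section{Polynomials on subgroups of $p$-adic groups}\label{app}

In this appendix $M\leq SL(n)$ is any connected algebraic group over $\QQ$, and
$\delta$, $\Lambda$, $F$, $\norm{\cdot}_p$ are as in \S\ref{sec:F}.

\begin{theorem}\label{thm:padic}
There are integers $c,d\geq1$ such that, for every prime $p$, every subgroup
$V\leq M(\ZZ_p)$ of finite index, and every $f\in F\otimes\QQ_p$,
\[
\norm{f}_p\leq c\cdot[M(\ZZ_p):V]^d\cdot\sup_{m\in V}\abs{f(m)}_p.
\]
\end{theorem}

This is an inequality of Remez type. The use of Lagrange interpolation for such
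inequalities is classical; see for instance~\cite[\S3]{KM}. We first pass to
one variable, by Kronecker's substitution.

\begin{lem}\label{lem:curve}
There are an integer $d\geq1$, a polynomial $q\in\ZZ[t]$ with $q(0)=1$ and
$\deg q\leq d$, and an $n\times n$ matrix $P$ over $\ZZ[t]$, such that the
rational map $\psi=P/q$ takes its values in $M$, and such that
\[
f\mapsto f^*:=q^\delta\cdot(f\circ\psi)
\]
is an injection of $F$ into the polynomials of degree at most $d$.
\end{lem}

\begin{proof}
A connected linear group over $\QQ$ is unirational~\cite[Th.~18.2]{LAG}: there
is a dominant rational map $\Psi:\AAA^k\dashrightarrow M$ over $\QQ$, with
$k\geq1$. Translating in the source and in the target, we may assume that
$\Psi$ is defined at $0$ and that $\Psi(0)=1$. Write $\Psi=P_0/q_0$, where
$q_0$ and the entries of $P_0$ lie in $\QQ[y_1,\dots,y_k]$, and $q_0(0)=1$. All
constant terms are integers. Replacing $y$ by $ay$, for a suitable integer
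$a\geq1$, makes all coefficients integers.

As $\Psi$ is dominant, $f\mapsto q_0^\delta\cdot(f\circ\Psi)$ is an injection
of $F$ into $\QQ[y_1,\dots,y_k]$. Choose $e\geq2$ greater than the degree of
$q_0$ and of every polynomial in the image. The substitution
$y_i=t^{e^{i-1}}$ sends the monomials of degree less than $e$ to distinct
powers of $t$, of exponent less than $e^k$. We apply it to $P_0$ and $q_0$, and
take $d=e^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
For a polynomial $h\in\QQ_p[t]$, let $\abs{h}_p$ be the largest absolute value
of its coefficients. The map $f\mapsto f^*$ has a left inverse over $\QQ$. Let
$c_0$ be a common denominator for its matrix, relative to the monomials and to
a basis of $\Lambda$. For every $p$ we then have
\begin{equation}\label{eq:inverse}
\norm{f}_p\leq c_0\abs{f^*}_p\qquad\text{for }f\in F\otimes\QQ_p.
\end{equation}

Among any $d+1$ consecutive integers, there is a $t$ with $p\nmid q(t)$. If
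$p\leq d$, take a multiple of $p$. If $p>d$, these integers are distinct modulo
$p$, while the nonzero polynomial $q\bmod p$ has at most $d$ roots. For such a
$t$ we have $\psi(t)\in M(\ZZ_p)$.

Put $l=[M(\ZZ_p):V]$ and $R=(d+1)(dl+1)\leq(d+1)^2l$. The interval $[1,R]$
contains at least $dl+1$ integers $t$ with $p\nmid q(t)$. By the pigeonhole
principle, $\psi$ sends $d+1$ of them, say $t_0,\dots,t_d$, into one coset
$aV$, with $a\in M(\ZZ_p)$.

Let $f_1(m)=f(a^{-1}m)$ and $\beta=\sup_V\abs{f}_p$. Then
$\abs{f_1^*(t_i)}_p\leq\beta$ for each $i$. In Lagrange's formula
\[
f_1^*(t)=\sum_{i=0}^df_1^*(t_i)\prod_{j\neq i}\frac{t-t_j}{t_i-t_j},
\]
we have $\abs{t_i-t_j}_p^{-1}\leq\abs{t_i-t_j}\leq R$. Hence
$\abs{f_1^*}_p\leq R^d\beta$. By~\eqref{eq:translate} and~\eqref{eq:inverse},
\[
\norm{f}_p=\norm{f_1}_p\leq c_0R^d\beta\leq c_0(d+1)^{2d}\,l^d\beta.\qedhere
\]
\end{proof}

\end{document}
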